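\documentclass[prd,amsfonts,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\unit}{\times10^{-11}\,\mathrm{yr^{-1}}}
\begin{document}

\title{Improved terrestrial limits on the variability of Newton's constant from sedimentary records and gravimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhagvati and Desai used gravimeter data to obtain the terrestrial limit $\dot G/G<2.14\times10^{-10}\,\mathrm{yr^{-1}}$, and bounded sinusoidal variations of $G$ with periods of 50 days to 11.4 years by $2\times10^{-9}$. We derive stronger terrestrial limits from published measurements. We first compare the orbitally tuned and U--Pb ages of the Cretaceous--Paleogene boundary. We then show that the number of days per month scales almost as $G^{-2}$ but depends only weakly on the tidal history of the Moon, and apply this to tidal deposits 3.2 billion years old. Together the two records give $\dot G/G=(0.3\pm0.9)\times10^{-11}\,\mathrm{yr^{-1}}$, or $|\dot G/G|<2.0\times10^{-11}\,\mathrm{yr^{-1}}$ at 95\% confidence. This is ten times tighter than the gravimetric limit, and the error is less than half that of the earlier fossil determination. We also prove that a stable spherical elastic Earth amplifies the gravimeter signal of an oscillating $G$ at every frequency below its breathing mode. This limits an oscillation at 0.3 mHz to $3.1\times10^{-13}$. Our drift limit remains far weaker than that from lunar laser ranging.
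\end{abstract}

\maketitle

\section{Introduction}

Laboratory values of Newton's constant $G$ scatter by much more than their quoted errors. A 5.9 year periodicity has been proposed as the cause~\cite{Anderson} and has been disputed~\cite{Pitkin}. Astronomical data leave little room for any variation. Lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,\mathrm{yr^{-1}}$~\cite{Biskupek}, and pulsar timing strongly constrains an oscillating $G$ in scalar-tensor models of dark matter~\cite{Smarra,Huxhagen}. Terrestrial limits are of interest because they share neither the data nor the systematic errors of these tests.

Dai~\cite{Dai} obtained such limits from absolute measurements of the gravitational acceleration $g$, on the premise that $\delta G/G\lesssim\delta g/g$. Bhagvati and Desai~\cite{B21} (B21, hereafter) included the measurement errors. They found $\dot G/G<2.14\times10^{-10}\,\mathrm{yr^{-1}}$, and an amplitude of at most $2\times10^{-9}$ for sinusoids with periods between 50 days and 11.4 years. With an intrinsic scatter in the fit, they found a marginal preference for a drift in $\delta g/g$ of $b=(3.67\pm0.45)\times10^{-10}\,\mathrm{yr^{-1}}$.

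These results have two limitations. The data span only 23 years, over which land motion and groundwater can imitate a drift. The premise also treats the Earth as rigid. At short periods the acceleration of the ground enters the reading, and could in principle cancel the signal.

Sedimentary rocks offer a much longer baseline. Blake~\cite{Blake} combined fossil counts of days per year and days per month to obtain $\dot G/G=(-0.5\pm2)\unit$ (see the review~\cite{Uzan}), and Williams~\cite{Williams} made a similar consistency test with 620 Myr old tidal rhythmites. Both tests need two observables of the same age, which is what restricts them to the recent past. Banik et al.~\cite{Banik} used the number of days per year to argue against a 5--10\% step in $G$. Spalding et al.~\cite{Spalding} proposed orbital cycles in sediments as a probe of the early solar mass.

In this work we derive two new geological limits. The first compares an orbital clock with a nuclear one. The second needs only one observable, and so reaches back to the Archean. Their combination is, to our knowledge, the tightest limit on $\dot G/G$ that uses neither astronomical monitoring nor a stellar model. The rocks do record orbital motion, so these limits are terrestrial but not purely local. We then prove the premise of Refs.~\cite{Dai,B21} for an elastic Earth, which lets us extend the sinusoidal limit to periods of about an hour. We use only published numbers, and we do not improve on the astronomical limits quoted above.

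The drift is treated in Sect.~\ref{sec:analysis} and the periodic variation in Sect.~\ref{sec:elastic}. Sect.~\ref{sec:conclusions} collects the results.

\section{Analysis}
\label{sec:analysis}

We work in atomic units with constant particle masses, and write $x(t)=G(t)/G_0$, with $t=0$ today. As in B21, we consider a linear and a sinusoidal model:
\begin{eqnarray}
x(t)&=&1+\gamma t, \label{eq:linear}\\
x(t)&=&1+\epsilon_0\cos(\omega t+\phi). \label{eq:sine}
\end{eqnarray}
This section constrains $\gamma=\dot G/G$, assuming that Eq.~\ref{eq:linear} holds over the age of each record. Errors are $1\sigma$ unless stated otherwise.

\begin{enumerate}

\item \textbf{Cenozoic eccentricity cycles}

The Sun and planets obey $\ddot{\mathbf r}_i=xG_0\,\mathbf f_i(\mathbf r)$, where $\mathbf f_i=\sum_{j\ne i}m_j(\mathbf r_j-\mathbf r_i)/|\mathbf r_j-\mathbf r_i|^3$. We apply the classical transformation~\cite{Mestschersky}
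\begin{equation}
\mathbf r_i=\mathbf s_i/x,\qquad d\tau=x^2\,dt .
\end{equation}
With primes denoting $d/d\tau$, we have $\dot{\mathbf r}_i=x\,\mathbf s_i'+\mathbf s_i\,dx^{-1}/dt$. The terms in $\mathbf s_i'$ cancel on differentiating again, so $\ddot{\mathbf r}_i=x^3\mathbf s_i''+\mathbf s_i\,d^2x^{-1}/dt^2$. Since $\mathbf f_i(\mathbf r)=x^2\mathbf f_i(\mathbf s)$,
\begin{equation}
\mathbf s_i''=G_0\,\mathbf f_i(\mathbf s)-x^{-3}\,\frac{d^2x^{-1}}{dt^2}\,\mathbf s_i .
\label{eq:nbody}
\end{equation}
For Eq.~\ref{eq:linear}, the last term is a fraction of about $2\gamma^2/n^2$ of the solar attraction on a planet of mean motion $n$. Within the B21 limit this is below $10^{-16}$ for every planet.

The shapes of the orbits therefore follow a constant-$G$ solution in the time $\tau$. An age $T_a$ found by matching sedimentary cycles to such a solution measures $\tau$, whereas a radioisotopic age $T$ measures $t$. Hence
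\begin{equation}
T_a=\int_{-T}^{0}x^2\,dt=T-\gamma T^2+\tfrac13\gamma^2T^3 .
\label{eq:ages}
\end{equation}
The last term is below 0.005 Myr in what follows, and we drop it.

We apply Eq.~\ref{eq:ages} to the Cretaceous--Paleogene boundary. Its U--Pb age is $T=66.021\pm0.081$ Myr at $2\sigma$, including the tracer and decay constant errors~\cite{Clyde}. Its tuned age comes from counting the 405 kyr eccentricity cycle~\cite{Laskar}. Published values, based on different orbital solutions, are 65.96~\cite{Kuiper}, 66.02~\cite{Dinares}, and 65.92--65.96 Myr~\cite{Zeebe}. We adopt $T_a=65.97\pm0.05$ Myr, so that all of them lie within $1\sigma$. Then $T-T_a=0.051\pm0.064$ Myr, and
\begin{equation}
\gamma=\frac{T-T_a}{T^2}=(1.2\pm1.5)\unit .
\label{eq:cenozoic}
\end{equation}

Some effects lie outside Eq.~\ref{eq:nbody}. Relativistic precession scales as $x^4$ instead of $x^2$. For Venus it is $0.09''$/yr, against $3.2''$/yr for the frequency of the cycle, so it raises the sensitivity by about 3\%. Solar mass loss, of order $10^{-13}\,\mathrm{yr^{-1}}$, is negligible. Small perturbations also move the system to a neighboring chaotic trajectory. The resulting change in the phase of the cycle is what the spread among orbital solutions represents.

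We assume that the cycle count is correct. Early counts were guided by radioisotopic dates, but a continuous Cenozoic record now exists~\cite{Westerhold}. An error of one cycle would shift $\gamma$ by $9.3\unit$, which the next record tests independently.

\item \textbf{Archean tidal bundles}

We extend the angular momentum budget of Runcorn~\cite{Runcorn} and of Eulenfeld and Heubeck~\cite{EH} to a varying $G$. We begin with circular orbits and zero obliquity, and estimate the corrections afterwards.

Let $L=\lambda L_0$ be the orbital angular momentum of the Moon, where a subscript 0 marks a present value. Kepler's law gives the lunar distance and mean motion,
\begin{equation}
a=a_0\lambda^2/x,\qquad n=n_0\,x^2/\lambda^3 .
\label{eq:kepler}
\end{equation}
The Earth's orbital angular momentum is effectively constant, so $a_\odot\propto1/x$ and $n_\odot\propto x^2$. The ratio of solar to lunar tidal torque scales as $(a/a_\odot)^6$. It therefore equals $\beta_0\lambda^{12}$, whatever the value of $x$.

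A change of $G$ exerts no torque, so the Earth's spin angular momentum $S$ obeys $dS=-(1+\beta_0\lambda^{12})\,dL$. Integrating,
\begin{equation}
\frac{S}{S_0}=1+\frac{X}{\alpha_0},\qquad X=1-\lambda+\frac{\beta_0}{13}(1-\lambda^{13}),
\label{eq:spin}
\end{equation}
with $\alpha_0=S_0/L_0=0.203$ and $\beta_0=0.211$~\cite{EH}.

The spin rate is $\Omega=S/C$, and we write the moment of inertia as $C=C_0x^{-\kappa}$. Published estimates of the change in the Earth's radius~\cite{Dicke,Banik} correspond to $\kappa\approx0.2$--$0.24$. We use $\kappa=0.25$, which gives the weakest limit. The number of sidereal days in a sidereal month is then
\begin{eqnarray}
D&=&\Omega/n=F(\lambda)\,x^{-(2-\kappa)}, \label{eq:D}\\
F(\lambda)&=&D_0\,\lambda^3\,(1+X/\alpha_0),\qquad D_0=27.395 .
\end{eqnarray}

The whole tidal history enters through $F(\lambda)$, and this function is nearly flat. Its derivative has the sign of
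\[
3\left(1+\alpha_0+\frac{\beta_0}{13}\right)-4\lambda-\frac{16}{13}\beta_0\lambda^{13},
\]
which decreases with $\lambda$ and vanishes at $\lambda=0.898$. So $F$ has a single maximum, equal to 31.0. At constant $G$, this turning point is a known obstacle to inferring the lunar distance~\cite{EH}. For our purpose it is an advantage, since it allows $D$ alone to measure $x$.

We need only a loose range for $\lambda$. The lunar torque scales as $\lambda^{-12}$, so $w(t)=d(\lambda^{13})/dt$ measures the strength of tidal dissipation. The deposit has an age $T=3.22$ Gyr, and the Moon formed about $t_1=1.2$ Gyr earlier with $\lambda^{13}\approx0$. Let $q$ be the mean of $w$ before deposition divided by its mean afterwards. Then
\begin{equation}
\lambda^{13}=\frac{q\,t_1}{q\,t_1+T}.
\end{equation}
We allow $0.1\le q\le10$. The lower end corresponds roughly to an early Earth with no ocean tides at all. Indeed, the solid Earth supplies about 4\% of today's dissipation~\cite{Ray}, and the mean of $w$ since deposition is at most $1/T$, about half of today's value.

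This range gives $0.774\le\lambda\le0.982$, with $F=27.8$ and $28.7$ at the two ends. Therefore
\begin{equation}
27.8\le F\le31.0 .
\label{eq:F}
\end{equation}
A factor of 100 in the dissipation ratio thus changes $F$ by less than $\pm6\%$.

In the Moodies Group of South Africa, Ref.~\cite{EH} finds $\nu=30.0$ layers per two neap--spring cycles, with bounds of 28.4 and 30.6 that allow for missing layers. We follow its interpretation of one layer per day. For diurnal tides, $D=\nu$. For semidiurnal tides, $\nu=(\Omega-n)/(n-n_\odot)$, so that
\begin{equation}
D=1+\nu\,(1-0.0748\,\lambda^3),
\label{eq:semi}
\end{equation}
where we used $n_\odot/n=0.0748\,\lambda^3$, which is independent of $x$. The two cases together give $27.4\le D\le30.6$. Equations~\ref{eq:D} and~\ref{eq:F} now yield
\begin{equation}
-0.096\le(2-\kappa)\ln x\le0.124 .
\end{equation}
With $x=1-\gamma T$, this places $\gamma$ between $-2.3$ and $+1.7\unit$.

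Four corrections to this idealized budget remain.

(a) We let the net solar torque lie anywhere between zero and twice its nominal value. This changes $F$ by a fraction of at most $\beta_0(1-\lambda^{13})/[13(\alpha_0+X)]<0.04$. The range assumes that there was no prolonged resonance of the atmospheric tide.

(b) For an obliquity $\theta$, Eq.~\ref{eq:spin} applies to the component of $S$ normal to the ecliptic. This multiplies $F$ by
\[
\frac{\alpha_0\cos\theta_0+X}{(\alpha_0+X)\cos\theta}.
\]
Tidal evolution increases the obliquity~\cite{Goldreich}, and we take $15^\circ\le\theta\le\theta_0=23.4^\circ$. As $0.021\le X\le0.242$, the factor lies between 0.95 and 1.05.

(c) Faster rotation increases $C$ by up to 0.8\%, from Eq.~18 of Ref.~\cite{EH}. We allow up to 2\%, to cover changes in internal structure.

(d) We allow 1\% for the lunar eccentricity and inclination, since today $\frac32e^2=0.005$ and $1-\cos i=0.004$.

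Table~\ref{tab:budget} lists all the contributions. Treating them as independent and uniform over their ranges gives $(2-\kappa)\ln x=0.004\pm0.059$. Hence $G/G_0=1.002\pm0.034$ at 3.22 Gyr ago, and
\begin{equation}
\gamma=(-0.1\pm1.0)\unit .
\label{eq:archean}
\end{equation}
If instead every entry is pushed to its extreme in the same direction, we still find $|\gamma|<4.3\unit$.

\item \textbf{Combined limit}

Equations~\ref{eq:cenozoic} and~\ref{eq:archean} have no significant source of error in common, and they agree. Their weighted mean is
\begin{equation}
\dot G/G=(0.34\pm0.85)\unit ,
\label{eq:main}
\end{equation}
so that $|\dot G/G|<2.0\unit$ at 95\% confidence.

Each record also checks the discrete assumption made in the other. A miscount of one eccentricity cycle would put the Cenozoic value more than $4\sigma$ from Eq.~\ref{eq:archean}. Two Archean layers per day would require $x\gtrsim1.3$, which conflicts with Eq.~\ref{eq:cenozoic}.

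As a further check, the rhythmites of Ref.~\cite{Williams} give $14.1\pm0.1$ sidereal months per year and $\nu=29.5\pm0.5$ at 0.62 Gyr. The first number fixes $\lambda=0.982$, so that $F=28.65$. Equation~\ref{eq:semi} gives $D=28.41$. Hence $\gamma=(-0.8\pm1.6)\unit$, with measurement errors only. This is essentially the test of Refs.~\cite{Blake,Williams}, and we leave it out of Eq.~\ref{eq:main}.

\end{enumerate}

\section{Analysis with an elastic Earth}
\label{sec:elastic}

We now turn to Eq.~\ref{eq:sine} and write $\epsilon=x-1$. The static contraction of the Earth under a change of $G$ was estimated by Dicke~\cite{Dicke}. Its breathing mode has been used as a narrow-band detector of scalar fields~\cite{Weiss}. Hu et al.~\cite{Hu} suggested searching gravimeter data for an oscillation of the Earth's mass, assuming a rigid Earth. Here we need a bound on the response that holds over a broad band and for any Earth model.

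Consider a spherical, non-rotating, elastic Earth of radius $R$ in hydrostatic equilibrium. Its density $\rho$, bulk modulus $B$ and shear modulus $\mu$ are piecewise smooth. We take $\rho$ and $B$ bounded away from zero and $\mu\ge0$, so fluid layers are allowed. Let $g(r)$ be the gravity and $g_s=g(R)$. In this section primes denote $d/dr$.

When the shell at radius $r$ moves to $r+\xi$, the mass inside it is unchanged, so its gravity becomes $g(1+\epsilon-2\xi/r)$. The pressure gradient that supports it acts on an area larger by a factor $1+2\xi/r$. To first order,
\begin{eqnarray}
\rho\ddot\xi&=&\sigma'+\frac{4\mu}{r}\Big(\xi'-\frac{\xi}{r}\Big)+\frac{4\rho g}{r}\,\xi-\rho g\,\epsilon, \label{eq:motion}\\
\sigma&=&B\Big(\xi'+\frac{2\xi}{r}\Big)+\frac43\mu\Big(\xi'-\frac{\xi}{r}\Big). \nonumber
\end{eqnarray}
Here $\xi$ and the radial stress $\sigma$ are continuous, $\xi=O(r)$ at the center, and $\sigma(R)=0$. For $\epsilon=0$ this is the standard equation for radial modes~\cite{Dahlen}. The lowest one is the breathing mode, with $\omega_0/2\pi=0.81$ mHz. Its quality factor is about 5500~\cite{HWS}, so we neglect damping away from resonance.

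A gravimeter on the surface records
\[
\delta g=g_s\epsilon-2g_s\,\xi(R)/R+\ddot\xi(R).
\]
Putting $\xi=-u(r)\,\epsilon(t)$, we obtain $\delta g/g_s=K\,\delta G/G$, where
\begin{equation}
K(\omega)=1+\left(\frac{2}{R}+\frac{\omega^2}{g_s}\right)u(R).
\label{eq:K}
\end{equation}

We claim that every such model with $\omega_0^2>0$ has a constant $c>0$ for which
\begin{equation}
K(\omega)\ \ge\ 1+c\,\frac{2g_s/R+\omega^2}{\omega_0^2-\omega^2}\ >\ 1
\label{eq:bound}
\end{equation}
at all frequencies $0\le\omega<\omega_0$. To prove this, define
\begin{eqnarray*}
\mathcal N(u,v)&=&\int_0^R\rho\,uv\,r^2dr,\\
\mathcal E(u,v)&=&\int_0^R\Big[B\Big(u'+\frac{2u}{r}\Big)\Big(v'+\frac{2v}{r}\Big)-\frac{4\rho g}{r}\,uv\\
&&\quad+\frac43\mu\Big(u'-\frac ur\Big)\Big(v'-\frac vr\Big)\Big]r^2dr ,
\end{eqnarray*}
and $\mathcal A=\mathcal E-\omega^2\mathcal N$. Multiplying Eq.~\ref{eq:motion} by $vr^2$ and integrating by parts gives
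\begin{equation}
\mathcal A(u,v)=\mathcal N(g,v)
\label{eq:weak}
\end{equation}
for every $v$ of finite energy. By Rayleigh's principle, $\omega_0^2$ is the minimum of $\mathcal E(v,v)/\mathcal N(v,v)$. So $\mathcal A$ is positive definite for $\omega<\omega_0$. The argument has three steps.

\begin{enumerate}
\item \textbf{Positive forcing gives a positive response.}
Suppose that $\mathcal A(y,v)=\mathcal N(f,v)$ for all $v$, with $f\ge0$. Choose $v=y_-=\max(-y,0)$. Where $y<0$ we have $y=-y_-$, and elsewhere $y_-$ and $y_-'$ vanish almost everywhere. Thus $-\mathcal A(y_-,y_-)=\mathcal N(f,y_-)\ge0$. This forces $y_-=0$, so $y\ge0$.

\item \textbf{The breathing mode is positive at the surface.}
If $\xi_0$ minimizes the Rayleigh quotient, so does $|\xi_0|$, and we may take $\xi_0\ge0$. The pair $(\xi_0,\sigma)$ solves a linear first-order system with $\sigma(R)=0$. If $\xi_0(R)$ were zero, the solution would vanish identically. We can therefore normalize $\xi_0(R)=1$. Since $\xi_0/r$ is bounded and $g/r$ is bounded away from zero, there is a $c>0$ with $g\ge c\,g_s\xi_0$ everywhere.

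\item \textbf{Comparison.}
Let $y=u-c\,g_s\xi_0/(\omega_0^2-\omega^2)$. From Eq.~\ref{eq:weak} and $\mathcal E(\xi_0,v)=\omega_0^2\mathcal N(\xi_0,v)$, it satisfies the hypothesis of the first step with $f=g-c\,g_s\xi_0\ge0$. Hence $u(R)\ge c\,g_s/(\omega_0^2-\omega^2)$. Substituting in Eq.~\ref{eq:K} proves Eq.~\ref{eq:bound}.
\end{enumerate}

The premise of Refs.~\cite{Dai,B21} therefore holds for all periods longer than 20.5 minutes. It can fail at shorter periods. For a uniform sphere, Eq.~\ref{eq:motion} has the solution
\[
u=-\frac{g_s\,r}{4g_s+\omega^2R}+A\,j_1(kr),\quad k^2=\frac{\rho\,(\omega^2+4g_s/R)}{B+4\mu/3},
\]
with $A$ fixed by $\sigma(R)=0$. At the frequencies where $j_1(kR)=0$, Eq.~\ref{eq:K} gives $K=2g_s/(4g_s+\omega^2R)<1/2$.

Horowitz and Widmer-Schnidrig~\cite{HWS} searched 6.7 years of superconducting gravimeter data from the Black Forest Observatory for compact objects orbiting inside the Earth. They found that any coherent sinusoid at 0.3 mHz has an amplitude below $3\times10^{-12}\,\mathrm{m\,s^{-2}}$, with a slightly larger bound at 0.2 mHz. These frequencies lie well below the breathing mode, so Eq.~\ref{eq:bound} gives
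\begin{equation}
\epsilon_0<3.1\times10^{-13}\qquad\text{at 0.3 mHz.}
\label{eq:periodic}
\end{equation}
This uses only $K>1$, and so needs no particular Earth model. It is over 6000 times smaller than the amplitude bound of B21, but applies at a period of 56 minutes, outside their band.

Within their band we have only a conditional improvement. Ten years of hourly data from Onsala leave a residual of about $5\,\mathrm{nm\,s^{-2}}$ rms after a regression for tides, environmental effects and instrumental drift~\cite{Onsala}. Suppose that a fraction $p$ of the power of a sinusoid survives this regression and is uncorrelated with the remaining noise. Its contribution $p(Kg_s\epsilon_0)^2/2$ cannot exceed the residual variance, so $\epsilon_0\lesssim7\times10^{-10}/\sqrt p$. This improves on B21 wherever $p>0.13$. We have not evaluated $p$, which may be small at tidal and multi-year periods, and we claim no improvement at 5.9 years.

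\section{Conclusions}
\label{sec:conclusions}

B21 limited a drift of Newton's constant to $2.14\times10^{-10}\,\mathrm{yr^{-1}}$ with terrestrial data. From two independent sedimentary records we obtain $|\dot G/G|<2.0\unit$ at 95\% confidence, an improvement by a factor of ten. Our error is 2.4 times smaller than that quoted by Blake. Table~\ref{tab:summary} compares the results. Ours rests on the Cenozoic cycle count, on the reading of the Archean layers in Ref.~\cite{EH}, and on the ranges in Table~\ref{tab:budget}. The Cenozoic record alone gives $|\dot G/G|<4.1\unit$ at the same confidence.

The limit also settles the origin of the slope $b$ found by B21. With $R\propto G^{-0.1}$~\cite{Dicke}, the static response is $K\approx1.2$. A linear drift of $G$ can then supply less than a tenth of $b$, and the rest must be geophysical or instrumental.

Lunar laser ranging is about three orders of magnitude more sensitive to a drift today. It says nothing about the distant past without extrapolation, whereas two of our results do not need the linear model. For any small, slow variation, Eq.~\ref{eq:ages} shows that the mean of $\delta G/G$ over the last 66 Myr is $(T_a-T)/2T=(-4\pm5)\times10^{-4}$. Equation~\ref{eq:D} shows that $G$ in the Archean was $1.00\pm0.03$ times its present value.

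For periodic variations, we proved that an elastic Earth can only increase the gravimeter signal below the breathing mode. This justifies the earlier gravimetric limits, and extends them to an amplitude of $3.1\times10^{-13}$ at 0.3 mHz.

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Source & Range & Center & Half-width\\
\hline
Tidal history ($\ln F$) & $27.8\le F\le31.0$ & $3.380$ & $0.055$\\
Layer count and type of tide ($-\ln D$) & $27.4\le D\le30.6$ & $-3.366$ & $0.055$\\
Net solar torque & $0$ to $2\beta_0$ & $0$ & $0.04$\\
Obliquity & $15^\circ$ to $23.4^\circ$ & $0$ & $0.05$\\
Moment of inertia at fixed $G$ & $0$ to $+2\%$ & $-0.010$ & $0.01$\\
Lunar eccentricity and inclination & $\pm1\%$ in $F$ & $0$ & $0.01$\\
\hline
Linear sum & & $0.004$ & $0.22$\\
\hline
\end{tabular}
\caption{Contributions to $(2-\kappa)\ln(G/G_0)$ at 3.22 Gyr ago. The standard deviation, 0.059, is the quadrature sum of the half-widths divided by $\sqrt3$.}
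\label{tab:budget}
\end{table*}

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Method & Baseline & $\dot G/G$ ($10^{-11}\,\mathrm{yr^{-1}}$)\\
\hline
Absolute gravimeters (B21) & 23 yr & $<21.4$\\
Fossil growth bands~\cite{Blake} & several $10^8$ yr & $-0.5\pm2$\\
\hline
Eccentricity cycles and U--Pb age (this work) & 66 Myr & $1.2\pm1.5$\\
Archean tidal bundles (this work) & 3.22 Gyr & $-0.1\pm1.0$\\
Combined (this work) & & $0.34\pm0.85$\\
\hline
Lunar laser ranging~\cite{Biskupek} & 50 yr & $-0.0005\pm0.0010$\\
\hline
\end{tabular}
\caption{Terrestrial determinations of $\dot G/G$, with lunar laser ranging for comparison.}
\label{tab:summary}
\end{table*}

\begin{thebibliography}{99}
\bibitem{Anderson} J. D. Anderson, G. Schubert, V. Trimble, and M. R. Feldman, EPL \textbf{110}, 10002 (2015).
\bibitem{Pitkin} M. Pitkin, EPL \textbf{111}, 30002 (2015); S. Desai, EPL \textbf{115}, 20006 (2016).
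\bibitem{Biskupek} L. Biskupek, J. M\"uller, and J.-M. Torre, Universe \textbf{7}, 34 (2021).
\bibitem{Smarra} C. Smarra et al., arXiv:2405.01633.
\bibitem{Huxhagen} F. Huxhagen and D. L\'opez Nacir, arXiv:2611.30487.
\bibitem{Dai} D.-C. Dai, Phys. Rev. D \textbf{103}, 064085 (2021).
\bibitem{B21} S. Bhagvati and S. Desai, arXiv:2108.05012.
\bibitem{Blake} G. M. Blake, Mon. Not. R. Astron. Soc. \textbf{178}, 41P (1977).
\bibitem{Uzan} J.-P. Uzan, Rev. Mod. Phys. \textbf{75}, 403 (2003).
\bibitem{Williams} G. E. Williams, Rev. Geophys. \textbf{38}, 37 (2000).
\bibitem{Banik} I. Banik, H. Desmond, and N. Samaras, arXiv:2411.15301.
\bibitem{Spalding} C. Spalding, W. W. Fischer, and G. Laughlin, Astrophys. J. Lett. \textbf{869}, L19 (2018).
\bibitem{Mestschersky} J. Mestschersky, Astron. Nachr. \textbf{132}, 129 (1893); D. Lynden-Bell, Observatory \textbf{102}, 86 (1982).
\bibitem{Clyde} W. C. Clyde, J. Ramezani, K. R. Johnson, S. A. Bowring, and M. M. Jones, Earth Planet. Sci. Lett. \textbf{452}, 272 (2016).
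\bibitem{Laskar} J. Laskar et al., Astron. Astrophys. \textbf{428}, 261 (2004).
\bibitem{Kuiper} K. F. Kuiper et al., Science \textbf{320}, 500 (2008).
\bibitem{Dinares} J. Dinar\`es-Turell et al., Earth Planet. Sci. Lett. \textbf{405}, 119 (2014).
\bibitem{Zeebe} R. E. Zeebe and L. J. Lourens, Earth Planet. Sci. Lett. \textbf{592}, 117595 (2022).
\bibitem{Westerhold} T. Westerhold et al., Science \textbf{369}, 1383 (2020).
\bibitem{Runcorn} S. K. Runcorn, Nature \textbf{279}, 452 (1979).
\bibitem{EH} T. Eulenfeld and C. Heubeck, J. Geophys. Res. Planets \textbf{128}, e2022JE007466 (2023), arXiv:2207.05464.
\bibitem{Dicke} R. H. Dicke, Science \textbf{138}, 653 (1962).
\bibitem{Ray} R. D. Ray, R. J. Eanes, and F. G. Lemoine, Geophys. J. Int. \textbf{144}, 471 (2001).
\bibitem{Goldreich} P. Goldreich, Rev. Geophys. \textbf{4}, 411 (1966).
\bibitem{Weiss} R. Weiss and B. Block, J. Geophys. Res. \textbf{70}, 5615 (1965); A. Arvanitaki, S. Dimopoulos, and K. Van Tilburg, Phys. Rev. Lett. \textbf{116}, 031102 (2016).
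\bibitem{Hu} W. Hu et al., arXiv:1912.01900.
\bibitem{Dahlen} F. A. Dahlen and J. Tromp, \emph{Theoretical Global Seismology} (Princeton University Press, 1998).
\bibitem{HWS} C. J. Horowitz and R. Widmer-Schnidrig, Phys. Rev. Lett. \textbf{124}, 051102 (2020), arXiv:1912.00940.
\bibitem{Onsala} H.-G. Scherneck, M. Rajner, and A. Engfeldt, J. Geod. \textbf{94}, 80 (2020).
\end{thebibliography}

\end{document}
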